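\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\title[Basins in a random minimal directed spanning tree]{Drainage basins of the rooted edges in a random minimal directed spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
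\subjclass[2020]{Primary: 60D05, 60F05, Secondary: 05C80, 60G55, 60J80}
\keywords{Spanning tree, minimal point, drainage network, scaling limit, critical exponent, Poisson process.}

\begin{document}

\begin{abstract}
Deleting the origin from the minimal directed spanning tree on a Poisson process of intensity $s$ in $[0,1]^d$ leaves one subtree, or drainage basin, for each rooted edge. The number and the lengths of the rooted edges are well understood. We determine how much they drain. For $d\ge3$, the basin of a rooted edge ending at $(s^{-u_1},\dots,s^{-u_d})$ has $s^{\beta(u)+o(1)}$ vertices, where $\beta$ is an explicit piecewise linear function. Its coefficients are algebraic, and irrational already for $d=3$. This gives the limit law of the logarithmic size of a uniformly chosen basin. For every $d\ge2$ we also find the scaling limit of the routes and basins of the tree. Although there are of order $\log^{d-1}s$ rooted edges, a bounded number of them drain all but an arbitrarily small proportion of the points.
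\end{abstract}

\maketitle

\section{Introduction and main results}

Bhatt and Roy \cite{BR04} proposed the random minimal directed spanning tree (MDST) as a model for networks with a preferred direction of flow. Points are scattered in the unit cube, and each is joined to the nearest point that is smaller in every coordinate. The points with no such neighbour, called minimal, are joined to the origin by the \emph{rooted edges}. In the language of river networks \cite{RR01}, the rooted edges are the outlets and the subtrees hanging from them are the drainage basins. If the tree is a broadcasting network with its source at the origin, a basin consists of the receivers that depend on one first-level transmitter.

Work on the MDST has concentrated on edge lengths. In the plane, Penrose and Wade found a Dickman limit for the power-weighted length of the rooted edges \cite{PW04}, and then the limit laws of the total length \cite{PW06}. They treated another partial order in \cite{PW10}. In dimensions $d\ge3$, Bai, Lee and Penrose \cite{BLP06} showed that the length of the rooted edges is asymptotically Gaussian. Bhattacharjee \cite{B22} extended this to every positive power of the lengths, with a rate of order $\log^{-(d-2)/2}s$, using the region-stabilization bounds of \cite{BM22}. For the number of rooted edges see \cite{BDHT05}, and \cite{BIJM26,IJ26} for growing dimension.

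All these statistics are sums of local contributions. They do not tell us where a point drains or how large the basins are, since the outlet of a typical point is only reached after some $s^{1/d}$ steps. Basin exponents are known for certain stationary planar networks, through the Brownian web \cite{CSST21,RSS16}. We are not aware of earlier results on the sizes or shapes of the basins of the MDST. Here the faces of the cube, of every dimension, decide the answer.

This paper settles both questions to leading order. Theorem~\ref{thm:size} gives the growth exponent of the basin of a rooted edge as a function of its endpoint, in every dimension $d\ge3$. Theorem~\ref{thm:limit} identifies the scaling limit of the routes and of the macroscopic basins in every dimension $d\ge2$.

\subsection{Notation}
Let $\R_+:=[0,\infty)$, $[n]:=\{1,\dots,n\}$, $\XX:=[0,1]^d$ and $\one:=(1,\dots,1)$. For vectors, $x\prec y$ means that $x\ne y$ and $x_i\le y_i$ for all $i$, and $[x,y]$ is the box with corners $x$ and $y$. We write $\|x\|$ for the Euclidean norm, $|x|$ for the product of the coordinates, $\ell(x)$ for their sum, and $x_{(1)}\le\dots\le x_{(d)}$ for their increasing rearrangement. The symbol $\wedge$ denotes the minimum, taken coordinatewise for vectors, and $\#$ denotes cardinality. When $k\in[d-1]$ is fixed, we put
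\[
m:=d-k,\qquad x^I:=(x_1,\dots,x_k),\qquad x^J:=(x_{k+1},\dots,x_d).
\]
The volume of $\{z\in\R_+^n:\|z\|\le1\}$ is $\omega_n$. An event holds \emph{whp} if its probability tends to one as $s\to\infty$. The positive constants $c,C$ may change from line to line, and depend only on $d$ unless we say otherwise.

\subsection{Model and main results}
Let $\sP_s$ be a Poisson process of intensity $s$ on $\XX$. The \emph{parent} of $z\in\XX$ is the nearest $y\in\sP_s$ with $y\prec z$. If there is no such $y$, then $z$ is \emph{minimal} and its parent is the origin. Joining each point of $\sP_s$ to its parent gives the MDST. We write $\sP_s^{min}$ for the set of minimal points of $\sP_s$.

Following parents from $z$ gives a polygonal path to the origin, the \emph{route} of $z$. Its last non-zero vertex is the \emph{outlet} of $z$. If the route of $y$ visits $x$, then $y$ is a \emph{descendant} of $x$ and $x$ is an \emph{ancestor} of $y$; we allow $y=x$. Let $\sD_s(x)$ be the number of descendants of $x$ in $\sP_s\cup\{x\}$. For $x\in\sP_s^{min}$, this is the size of the basin of the rooted edge that ends at $x$.

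A typical minimal point has $|x|$ of order $1/s$. It is therefore of the form $x_i=s^{-u_i+o(1)}$, where $u\in\R_+^d$ and $\ell(u)=1$. By symmetry we may take $u_1\ge\dots\ge u_d$. Define $\mu_1,\dots,\mu_{d-1}>0$ recursively by
\begin{equation}\label{eq:mu}
\prod_{i=1}^k p_{k,i}=1,\qquad\text{where}\quad p_{k,i}:=(d-i+1)\mu_i+\sum_{j=i+1}^k\mu_j,\qquad k\in[d-1].
\end{equation}
The product increases from $0$ to $\infty$ with $\mu_k$, so the solution is unique. Put
\begin{equation}\label{eq:beta}
a(u):=\sum_{1\le k<i\le d}\mu_k(u_k-u_i),\qquad \beta(u):=a(u)+\min\{a(u),1/d\}.
\end{equation}

\begin{theorem}\label{thm:size}
Let $d\ge3$, and let $u_1>\dots>u_d\ge0$ have sum one. Suppose that $x=x(s)\in\XX$ satisfies $x_i=s^{-u_i+o(1)}$ for $i\in[d]$, and $\limsup_{s\to\infty}x_d<1$. Then
\[
\frac{\log\sD_s(x)}{\log s}\longrightarrow\beta(u)\qquad\text{in probability as }s\to\infty.
\]
The same holds conditionally on $x$ being minimal.
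\end{theorem}

\noindent\underline{\emph{Remarks}}:
\begin{enumerate}[(a)]
\item Always $\mu_1=1/d$. For $d=3$, \eqref{eq:mu} gives $2\mu_2(1+\mu_2)=1$, and so
\[
a(u)=u_1-\frac13+\frac{\sqrt3-1}{2}\,(u_2-u_3).
\]
\item A heuristic that lets routes follow their mean trajectory asks for the arithmetic mean of the $p_{k,i}$ to be one, and predicts $\mu_k=1/d$ for all $k$. The geometric mean in \eqref{eq:mu} appears because a basin is filled mainly by atypical routes.
\item Roughly speaking, $s^{a(u)}$ streams enter the basin from the interior of the cube. The longest of them extends for $s^{a(u)}$ further steps, unless the far side of the cube cuts it off after $s^{1/d}$ steps. This accounts for the two regimes in \eqref{eq:beta}.
\item The rooted edges of length of order one, which drive the central limit theorems of \cite{BLP06,B22}, correspond to $u_d=0$ and are covered. We do not determine the factor $s^{o(1)}$, and the theorem makes no claim for $d=2$.
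\end{enumerate}

Averaging over the rooted edges gives the distribution of basin sizes.

\begin{corollary}\label{cor:law}
Let $d\ge3$, let $(W_1,\dots,W_d)$ be uniform on $\{w\in\R_+^d:\ell(w)=1\}$, and put
\[
Y:=\sum_{j=1}^{d-1}\frac{d-j}{j}\,(\mu_1+\dots+\mu_j)\,W_j .
\]
The empirical distribution of $\log\sD_s(x)/\log s$ over $x\in\sP_s^{min}$ converges weakly, in probability, to the law of $Y+\min\{Y,1/d\}$. For $d=3$, the law of $Y$ is triangular on $[0,2/3]$ with mode $(3\sqrt3-1)/12$.
\end{corollary}

Thus almost every basin holds a vanishing proportion of the points. We now describe the exceptional ones. For $j\in[d]$, let $\FF_j:=\{y\in\XX:y_j=0\}$, and let $\Pi_j$ be independent Poisson processes of unit intensity on $\FF_j\times\R_+$. We regard $(y,t)\in\Pi_j$ as a point that arrives at position $y$ at time $t$. Join it to the nearest earlier point whose position is $\prec y$, and call it a \emph{root} if there is none. This is a directed on-line nearest-neighbour forest.

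Lemma~\ref{lem:cut} shows that, almost surely, almost every $y\in\FF_j$ is a limit of points of $\Pi_j$, each of which is an ancestor of all points of $\Pi_j$ close enough to $y$. The routes of these points form a single polygonal path from $y$ to a root. Now let $z\in\XX$ have smallest coordinate $z_j$, and put $\pi(z):=z-z_j\one\in\FF_j$. Let $\mathsf o(z)$ be the root reached from $\pi(z)$. Let $\Gamma(z)$ consist of the segment from $z$ to $\pi(z)$, the path from $\pi(z)$ to $\mathsf o(z)$, and the segment from there to the origin. The sets
\[
B(\mathsf o):=\{z\in\XX:\mathsf o(z)=\mathsf o\},
\]
indexed by the roots, partition $\XX$ up to a null set. Finally, for $(y,t)\in\Pi_j$ put $\iota_s(y,t):=y+(t/s)e_j$, where $e_j$ is the $j$-th unit vector.

\begin{theorem}\label{thm:limit}
Let $d\ge2$. One can couple $\sP_s$ with $\Pi_1,\dots,\Pi_d$ so that the following convergences hold in probability as $s\to\infty$.
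\begin{enumerate}[(a)]
\item For almost every $z\in\XX$, the route of $z$ converges to $\Gamma(z)$ in the Hausdorff distance.
\item The proportion of points $x\in\sP_s$ whose outlet is $\iota_s(\mathsf o(x))$ converges to one.
\item The decreasing rearrangement of $(\sD_s(x)/s)_{x\in\sP_s^{min}}$ converges in $\ell^1$ to that of the volumes of the sets $B(\mathsf o)$. These volumes sum to one.
\end{enumerate}
\end{theorem}

\noindent\underline{\emph{Remarks}}:
\begin{enumerate}[(a)]
\item For each $\eps>0$ there is thus an $n$ such that, for large $s$, the $n$ largest basins contain a proportion at least $1-\eps$ of the points with probability at least $1-\eps$. The macroscopic basins have outlets with $d-1$ coordinates of order one.
\item For $d\ge3$ and $\alpha>0$, the sum $\sum_{x\in\sP_s^{min}}\|x\|^\alpha$ diverges and is asymptotically Gaussian \cite{B22}. If each term is weighted by its discharge $\sD_s(x)/s$, then by (b) the sum converges, without centring or scaling, to the bounded random variable $\int_\XX\|\mathsf o(z)\|^\alpha\diff z$. Here a root is identified with its position.
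\item For $d=2$, the roots on each axis lie at $Y_n=U_1\cdots U_n$, with independent uniform $U_i$, and $Y_n$ collects the interval $(Y_n,Y_{n-1})$, where $Y_0=1$. The basins are diagonal strips of areas $\frac12[(1-Y_n)^2-(1-Y_{n-1})^2]$. The stick-breaking sequence behind the Dickman limit of \cite{PW04} therefore also gives the basins.
\end{enumerate}

The proofs start from an exact independence between the route of a point and its descendants. Where $k$ coordinates are very small, the logarithms of these coordinates evolve upstream, in the mean, as a branching random walk with Lebesgue offspring intensity on $\R_+^k$. Counting its lines of descent is the first moment calculation for chains in a random order, as in \cite{BW88}. Matching the optimal growth rates for successive values of $k$ produces \eqref{eq:mu}, and an embedded Galton--Watson process attains these rates. Away from the faces the branching is critical. There we use a martingale variance identity for the lower bound, and adapt the pairing argument of Bramson and Griffeath \cite{BG80} for coalescing walks for the upper bound.

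The idea that on-line nearest-neighbour graphs describe a drainage network near the boundary is due to Penrose and Wade \cite{PW06,PW10}. The partition of a face in Theorem~\ref{thm:limit} is a directed version of the Poissonian colouring studied by Aldous \cite{A18}. Lemma~\ref{lem:cut} is close in spirit to the construction of monochromatic neighbourhoods in \cite{BBCS}.

Section~\ref{sec:tools} collects the tools, including the survival estimate away from the faces. Section~\ref{sec:size} proves Theorem~\ref{thm:size} and Corollary~\ref{cor:law}, and Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}.

\section{Bounds for routes and descendants}\label{sec:tools}

Dilate the cube by $L:=s^{1/d}$, and let $\eta$ be a Poisson process of unit intensity on $\R^d$. Let $W$ be $\R^d$, the orthant $\R_+^d$, or a half-space $\{w:w_1\ge h\}$. In the \emph{$W$-forest}, the parent of $y$ is the nearest $x\in\eta\cap W$ with $x\prec y$. The dilated MDST without its rooted edges is the $\R_+^d$-forest restricted to $[0,L]^d$. We use the multivariate Mecke formula \cite{LP18} throughout. We also use the fact that an edge remains an edge when other points are deleted.

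\subsection{A renewal property}
For $x\prec y$, let
\[
R(x,y):=\{w\prec y:\|w-y\|<\|x-y\|\}.
\]
A point $x$ of the configuration is the parent of $y$ exactly when $R(x,y)\cap W$ contains no point. Define the kernel
\begin{equation}\label{eq:K}
K(x,\mathrm dy):=1_{x\prec y}\,e^{-\Vol(R(x,y)\cap W)}\diff y .
\end{equation}
Let $Z$ be a random vector with density $e^{-\omega_d\|z\|^d}$ on $\R_+^d$.

\begin{lemma}\label{lem:renew}
Let $x\in W$.
\begin{enumerate}[(a)]
\item The route of $x$ depends only on $\eta\cap(x-\R_+^d)$. The descendants of $x$ in $\eta\cup\{x\}$ depend only on the rest of $\eta$.
\item The route of $x$ is a Markov chain. For $W=\R^d$, it is a random walk with increments distributed as $-Z$.
\item The lines of descent $x=y^0\prec y^1\prec\dots\prec y^n$ in $\eta\cup\{x\}$ have intensity measure $\prod_{l=1}^nK(y^{l-1},\mathrm dy^l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
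If $w\prec x\prec y$, then $\|w-y\|>\|x-y\|$. Hence $R(x,y)$ is disjoint from $x-\R_+^d$. Along any chain, the regions $R(y^{l-1},y^l)$ are therefore disjoint from each other, from the points of the chain, and from $y^0-\R_+^d$. This gives (a), and the Mecke formula gives (b) and (c).
\end{proof}

For $W=\R^d$, the kernel $K$ is that of the random walk with increments $Z$. Renewal theory for $\ell(Z)$ gives, uniformly in $x$, $h$ and $H\ge1$,
\begin{align}
\E\,\#\{\text{descendants $y$ of $x$}:\ell(y-x)\le H\}&\le CH,\label{eq:up}\\
\E\,\#\{\text{ancestors $y$ of $x$}:h\le\ell(y)\le h+1\}&\le C.\label{eq:down}
\end{align}
We also need the following identity of Last and Penrose.

\begin{theorem}[\cite{LP11}]\label{thm:CO}
Let $F$ be a square integrable function of a Poisson process $\eta$ of unit intensity on $(b,\infty)\times\R^{d-1}$, and let $\nabla_wF:=F(\eta\cup\{w\})-F(\eta)$. Then
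\[
\Var F=\int\E\Big[\E\big(\nabla_wF\,\big|\,\eta\cap\{y:y_1<w_1\}\big)^2\Big]\diff w .
\]
\end{theorem}

\subsection{Survival away from the faces}
In this subsection $d\ge3$ and $W=\R^d$. Let $\theta(H)$ be the probability that $0$ has a descendant $y$ in $\eta\cup\{0\}$ with $\ell(y)\ge H$.

\begin{proposition}\label{prop:surv}
As $H\to\infty$, we have $\theta(H)\le H^{-1+o(1)}$.
\end{proposition}

Put $\lambda:=\log^{1/2}H$ and $\Lambda:=\log^dH$. Call an edge \emph{short} if its length is at most $\lambda$. Call a quantity \emph{negligible} if it decays faster than every power of $H$. A given step is long with the negligible probability $e^{-\omega_d\lambda^d}$. For fixed $C$, the probability that some ball of radius $C\lambda$ within distance $H^3$ of a given point contains more than $\Lambda$ points is also negligible.

\begin{lemma}\label{lem:merge}
Let $\lambda\le\rho\le H$ and $0<\|y-y'\|\le\rho$. With probability at least $\rho^{3-d}H^{-o(1)}$, uniformly in $\rho,y,y'$, the routes of $y$ and $y'$ in $\eta\cup\{y,y'\}$ reach, through short edges, a common vertex within distance $\rho^2\lambda^2$ of $y$.
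\end{lemma}

\begin{proof}
Explore the two routes one step at a time, always moving the walker whose current position has the larger value of $\ell$. Each step reveals a parent and the corresponding empty region. Let $\tau$ be the first time at which the current positions are within distance $5d\lambda$.

Suppose that $\tau$ has not occurred, that all steps so far were short, and that the walker at $v$ is about to move while the other is at $v'$. We claim that no earlier position $v''$ of the other walker is within $2\lambda$ of $v$. If that walker has moved, its last step started at a level at least $\ell(v)$, so $\ell(v')\ge\ell(v)-\sqrt d\lambda$. Thus $\|v''-v\|\le2\lambda$ would give $\|v''-v'\|\le\ell(v''-v')\le3\sqrt d\lambda$, and hence $\|v-v'\|\le5d\lambda$. This proves the claim. The set $\{w\prec v:\|w-v\|\le\lambda\}$ is therefore unexplored. Until $\tau$ or the first long step, the two routes are disjoint and can be coupled with independent random walks $S,S'$.

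For these walks, let $n:=\lceil\rho^2\rceil$, and let $N$ count the pairs $0\le i,j\le n$ with $\|S_i-S'_j\|\le1$. The local limit theorem for bounded densities, applied to the pairs with $i\ge n/2$ and $|i-j|\le\sqrt n$, gives $\E N\ge c\rho^{3-d}$.

Next take arbitrary starting points. A pair with $i+j=t$ is counted with probability at most $C(t+1)^{-d/2}$. By Gaussian tail bounds for $\ell(S_i-S'_j)$, all but $C\sqrt{t+1}\log H$ of these pairs contribute negligibly. Since $d\ge3$, the mean of $N$ is at most $C\log^2H$ for all starting points.

If $(i,j)$ is counted, consider the last state $(i',j')$ of the exploration with $i'\le i$ and $j'\le j$. Say that the first walker moves next, so that $i'=i$. Then $\ell(S'_{j'})\le\ell(S_i)\le\ell(S'_j)+\sqrt d$, and so $\|S_i-S'_{j'}\|\le1+\sqrt d$. Thus $\tau$ occurs no later than this state. The strong Markov property gives
\[
c\rho^{3-d}\le\E N\le\P(\tau\le2n)\,C\log^2H .
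\]
The actual routes therefore reach $\tau$ within $2n$ short steps with probability at least $\rho^{3-d}H^{-o(1)}$.

We now force a merger. Let $v,v'$ be the positions at time $\tau$, let $q:=\lceil\lambda\rceil$, and put $g:=v\wedge v'-q\one$. Divide each of the segments from $v$ and $v'$ to $g$ into $q$ equal parts. Place balls of radius $1/4$ at the $2q-1$ division points other than $v,v'$, with a single ball at $g$. Any choice of one point in each ball gives two decreasing chains, from $v$ and from $v'$, with steps at most $C$ and a common last point.

Let $E$ be the event that $\tau$ is reached as above, that the $2C$-neighbourhood of the two segments contains no unrevealed point, and that the bound $\Lambda$ on the number of points in balls holds. The neighbourhood has volume $O(\lambda)$, so $\P(E)\ge\rho^{3-d}H^{-o(1)}$.

On $E$, insert one point in each ball. Every revealed or inserted vertex other than the common last point then has a revealed or inserted parent, through a short edge. Both routes hence pass through the common last point. Their first common vertex lies, in the partial order, between that point and some inserted point. It is thus within $C\lambda$ of all the inserted points. Given the new configuration, there are consequently at most $(2\Lambda)^{2q}$ possibilities for the inserted tuple. By the Mecke formula, the event in the lemma has probability at least $c^{2q}(2\Lambda)^{-2q}\P(E)=H^{-o(1)}\P(E)$.
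\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surv}]
For $h\ge0$, consider the paths of short edges that start in $\{\ell\ge0\}$ and reach $\{\ell<-h\}$. Let $V_h$ be the set of their first vertices in $\{\ell<-h\}$. It lies in a slab of thickness $\lambda$, and its law is invariant under translations of the hyperplane $\{\ell=0\}$. Let $p(h)\le\lambda$ be its intensity per unit area.

For $h'>h$, follow the routes from $V_h$ and discard those that use a long edge. This maps a subset of $V_h$ onto $V_{h'}$. By mass transport, $p(h)-p(h')$ is at least half the intensity of the points that are discarded or share their image. In particular, $p$ is non-increasing.

Fix $\delta\in(0,1)$, and put $\rho:=H^{(1-\delta/2)/(d-1)}$ and $\Delta:=d\rho^2\lambda^2$. Let $\gamma=\rho^{3-d}H^{-o(1)}$ be the bound in Lemma~\ref{lem:merge}, and say that $y,y'$ \emph{merge} if the event of that lemma occurs. Suppose that $p(h)\ge H^{-1+\delta}$. Let $B$ be the part of the slab over a $(d-1)$-dimensional cube of side $\rho/d$, and let $N:=\#(V_h\cap B)$. Then $\E N\ge cH^{\delta/2}$.

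Call two points of the slab \emph{far} if their distance exceeds $5d\lambda$. Let $N_{y,y'}$ count the points of $V_h\cap B$ that are far from both $y$ and $y'$. Whether $y\in V_h$ is decided by the points that lie within $\lambda$ of $y+\R_+^d$ and outside $y-\R_+^d$. If $y'$ is far from $y$, this set does not meet $y'-\R_+^d$. For far $y,y'$, the event that they merge is therefore independent of $N_{y,y'}$ and of the event $y,y'\in V_h$, all evaluated in $\eta\cup\{y,y'\}$.

Outside a negligible event, $N\le N_{y,y'}+2\Lambda$, and $V_h\cap B$ contains at least $N(N-\Lambda)$ ordered far pairs. Summing over these pairs and using the Mecke formula, we get, up to negligible errors,
\begin{align*}
&\E\,\#\{y\in V_h\cap B:y\text{ merges with another point of }V_h\}\\
&\qquad\ge\E\sum_{(y,y')}\frac{1_{y,y'\text{ merge}}}{N_{y,y'}+2\Lambda}
\ge\gamma\,\E\frac{N(N-\Lambda)}{N+2\Lambda}\ge\gamma(\E N-3\Lambda).
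\end{align*}
Two merging points have the same image in $V_{h+\Delta}$ or are both discarded. Hence $p(h+\Delta)\le(1-\gamma/5)p(h)$ as long as $p(h)\ge H^{-1+\delta}$. Since $\gamma H/\Delta=H^{\delta/2-o(1)}$, it follows that $p(H/2)<H^{-1+\delta}$ for large $H$.

Finally, consider the points of $\{-H\le\ell\le-H+1\}$ that have a descendant at least $H$ levels higher. Their intensity per unit area is $c\,\theta(H)$. Each is an ancestor of a point of $V_{H/2}$, or of the lower endpoint of a long edge ending in $\{-H\le\ell<0\}$. The latter endpoints have negligible intensity. Lemma~\ref{lem:renew}(a) and \eqref{eq:down} now give $\theta(H)\le CH^{-1+\delta}$.
\end{proof}

\section{Estimating the size of a basin}\label{sec:size}

Let $x$ be as in Theorem~\ref{thm:size}, and put $\bar x:=Lx$. For $y\in(0,\infty)^d$ and $k\in[d]$, define
\begin{equation}\label{eq:Phi}
v_k(y):=\prod_{i=1}^d\big(y_i\wedge y_{(k)}\big),\qquad
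\Phi(y):=\prod_{k=1}^{d-1}\big(1\wedge v_k(y)\big)^{-\mu_k}.
\end{equation}
Then $y_{(1)}^d=v_1(y)\le\dots\le v_d(y)=|y|$. Each $v_k$ is increasing in the partial order, so $\Phi\ge1$ is decreasing. The exponent of $v_k(\bar x)$ in base $s$ tends to $-\sum_{i>k}(u_k-u_i)$. Hence $|\bar x|=L^{o(1)}$ and $\Phi(\bar x)=s^{a(u)+o(1)}$. We must show that, for every $\eps>0$, whp
\begin{equation}\label{eq:goal}
L^{-\eps}\le\frac{\sD_s(x)}{\Phi(\bar x)\,(\Phi(\bar x)\wedge L)}\le L^{\eps}.
\end{equation}
Both bounds rely on an ordering of the exponents in \eqref{eq:mu}.

\begin{lemma}\label{lem:order}
For $k\in[d-1]$, we have $p_{k,1}>\dots>p_{k,k}$.
\end{lemma}

\begin{proof}
Put $q_k:=p_{k,k}=(d-k+1)\mu_k$. Since $p_{k,i}-p_{k,i+1}=q_i-q_{i+1}+\mu_{i+1}$, it suffices to show that $q_k$ decreases. Suppose that $q_1>\dots>q_k$ but $q_{k+1}\ge q_k$. For $i<k$ we have $p_{k,i}\ge q_k$, and so
\[
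\mu_{k+1}\ge\frac{q_k}{d-k}=\frac{\mu_kq_k}{q_k-\mu_k}\ge\frac{\mu_kp_{k,i}}{p_{k,i}-\mu_k}=\frac{\mu_kp_{k,i}}{p_{k-1,i}} .
\]
Equivalently, $p_{k+1,i}/p_{k,i}\ge p_{k,i}/p_{k-1,i}$. By \eqref{eq:mu},
\[
\frac1{q_{k+1}}=\prod_{i\le k}\frac{p_{k+1,i}}{p_{k,i}}>\prod_{i<k}\frac{p_{k,i}}{p_{k-1,i}}=\frac1{q_k},
\]
which is a contradiction.
\end{proof}

\subsection{Upper bound}
Here $W=\R_+^d$, and all sets are subsets of $[0,L]^d$. Fix a small $\delta>0$, take $L$ large, and put $\Psi:=\Phi^{1+\delta}$. Define the \emph{zones}
\begin{align*}
\mathcal M_k&:=\{L^{-\delta}\le v_k\le L^\delta\}, &&k\in[d],\\
\mathcal Z_k&:=\{v_k<L^{-\delta},\ v_{k+1}>L^\delta\}, &&k\in[d-1],
\end{align*}
and the \emph{bulk} $\mathcal U:=\{v_1>L^\delta\}$. Every descendant of $\bar x$ lies in a zone or in the bulk. A zone that contains both ends of a chain contains the whole chain.

\begin{lemma}\label{lem:zone}
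Let $\mathcal Z$ be a zone and $w\in\mathcal Z$. The expected sum of $\Psi(y)$ over the descendants $y\in\mathcal Z$ of $w$ in $\eta\cup\{w\}$ is at most $L^{C\delta}\Psi(w)$.
\end{lemma}

\begin{proof}
First let $\mathcal Z=\mathcal Z_k$. For $y\in\mathcal Z_k$, put $r(y):=(y_{(1)}\cdots y_{(k)})^{-1/m}$. The definition of the zone gives
\begin{equation}\label{eq:gap}
y_{(k)}<L^{-\delta/d}r(y),\qquad y_{(k+1)}>L^{\delta/d}r(y),\qquad r(y)\ge1 .
\end{equation}
Since $r$ is decreasing, all $y\succ w$ in $\mathcal Z_k$ have their $k$ smallest coordinates in the same places as $w$. We may take these places to be $[k]$.

Put $z:=y^J-w^J$ and $r:=r(y)=|y^I|^{-1/m}$. By \eqref{eq:gap}, the region $R(w,y)\cap\R_+^d$ contains all $y'$ with $y'^I\in[0,y^I]$, $y'^J\prec y^J$ and
\[
\|y'^J-y^J\|<\big(\|z\|-\|y^I\|\big)\wedge L^{\delta/d}r .
\]
Also $\|y^I\|=o(r)$. For fixed $y^I$, the integral of the density \eqref{eq:K} over those $y^J$ with $y\in\mathcal Z_k$ is therefore at most
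\[
\int_{\R_+^m}\exp\Big\{-\omega_mr^{-m}\max\{\|z\|-\|y^I\|,0\}^m\Big\}\diff z+L^me^{-cL^{\delta/d}}=\frac{1+o(1)}{|y^I|},
\]
uniformly in $w$ and $y^I$.

For a permutation $\sigma$ of $[k]$, let $\Psi_\sigma(y):=\prod_{i\le k}y_i^{-(1+\delta)p_{k,\sigma(i)}}$. Integrating over $y^I\succ w^I$ and using \eqref{eq:mu}, we get
\[
\int_{\mathcal Z_k}\Psi_\sigma(y)\,K(w,\mathrm dy)\le(1+o(1))(1+\delta)^{-k}\,\Psi_\sigma(w).
\]
On $\mathcal Z_k$ we have $\Phi(y)=\prod_{i\le k}y_{(i)}^{-p_{k,i}}$. Lemma~\ref{lem:order} and the rearrangement inequality give $\Psi=\max_\sigma\Psi_\sigma$ at the points under consideration. The claim follows from Lemma~\ref{lem:renew}(c) by summing a geometric series.

Now let $\mathcal Z=\mathcal M_k$. As $\Psi$ is decreasing, it suffices to bound the expected number of descendants in $\mathcal M_k$ by $L^{C\delta}$. Every $y\succ w$ in $\mathcal M_k$ has $v_k(y)/v_k(w)\le L^{2\delta}$, and hence
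\begin{equation}\label{eq:small}
y_{(i)}\le L^{2\delta}w_{(i)},\qquad i\in[k].
\end{equation}
Put $T:=\sqrt d\,L^{2\delta}w_{(k)}$. If the edge leaving such a $y$ is longer than $T$, then $y_{(d)}\ge L^{2\delta}w_{(k)}$. Its empty region then has volume at least
\[
\prod_{i=1}^d\big(y_i\wedge L^{2\delta}w_{(k)}\big)\ge L^{2\delta}v_k(w)\ge L^\delta .
\]
The probability that this happens for some $y\in\eta$ is at most $L^de^{-L^\delta}$. By the Cauchy--Schwarz inequality we may ignore such edges.

The points of a cube of side $T$ that satisfy \eqref{eq:small} have volume at most
\[
d!\,T^{d-k}\prod_{i\le k}\big(L^{2\delta}w_{(i)}\big)\le CL^{(2d+1)\delta}=:Q .
\]
By the same calculation, the image of Lebesgue measure on this set under $y\mapsto y_{(1)}$ is at most $Q$ times the uniform law on $[0,L^{2\delta}w_{(1)}]$. Since $y_{(1)}$ increases along a chain, the expected number of chains from $w$ in $\mathcal M_k$ with $n$ steps, each of length at most $T$, is at most $Q^n/n!$. The sum over $n\ge2eQ$ is at most $2$. All remaining descendants satisfy \eqref{eq:small} and lie in $w+[0,2eQT]^d$. They thus lie in a set of volume at most $CQ^d$.
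\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:goal}]
Let $\mathcal E$ consist of the descendants of $\bar x$ outside $\mathcal U$, together with their children. A line of descent outside $\mathcal U$ splits into fewer than $2d$ pieces, each inside one zone, linked by single edges. Since $R(w,y)$ contains the interior of $[w,y]$,
\[
K\big(w,[0,L]^d\big)\le\int_{[0,L]^d}e^{-|z|}\diff z\le C\log^{d-1}L .
\]
Apply Lemma~\ref{lem:zone} to each piece and this bound to each link and to the final child. As $\Psi\ge1$ is decreasing, Lemma~\ref{lem:renew}(c) gives
\begin{equation}\label{eq:entry}
\E\,\#\mathcal E\le L^{C\delta}\Psi(\bar x)\le L^{C_1\delta}\Phi(\bar x).
\end{equation}

Every other descendant of $\bar x$ descends from a point of $\mathcal E\cap\mathcal U$ through points of $\mathcal U$. Whp, every point of $\eta\cap\mathcal U$ has its $\R^d$-parent in $\R_+^d$. These descendants are then also descendants in the $\R^d$-forest of $\eta$. By Lemma~\ref{lem:renew}(a), the event $y\in\mathcal E$ is independent of the descendants of $y$ in that forest.

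Put $H:=L^{(C_1+1)\delta}\Phi(\bar x)$. The probability that some $y\in\mathcal E\cap\mathcal U$ has a descendant $y'$ with $\ell(y'-y)\ge H$ is at most $\theta(H)\,\E\#\mathcal E$. This tends to zero by Proposition~\ref{prop:surv} and \eqref{eq:entry}. Inside the cube we always have $\ell(y'-y)\le dL$. By \eqref{eq:up}, the expected number of descendants with $\ell(y'-y)\le H\wedge dL$ is at most $C(H\wedge L)\,\E\#\mathcal E$. Markov's inequality completes the proof, since $\delta$ is arbitrary.
\end{proof}

\subsection{Lower bound}
We first find about $\Phi(\bar x)$ descendants close to the face $\{y_1=0\}$, and then grow their subtrees into the cube.

A \emph{level of order $k$} is a vector $b\in(0,\infty)^k$, where $k\in[d-1]$. Its \emph{radius} is $r(b):=|b|^{-1/m}$. Let $\mathcal F_b$ be generated by $\eta\cap([0,b]\times\R^m)$. A point $y$ of $\eta\cup\{\bar x\}$ is \emph{$b$-isolated} if $y^I\in[0,b]$ and no other point of $\eta\cup\{\bar x\}$ lies in its \emph{isolation box}
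\[
[0,b]\times\big(y^J+[-r(b),r(b)]^m\big).
\]
This box has volume $2^m$. The \emph{columns} $\R^k\times(y^J+[-r(b)/2,r(b)/2]^m)$ of distinct $b$-isolated points are disjoint.

Fix a small $\eps>0$ and a large $M$. Given $b$, put $b'_i:=b_ie^{M/p_{k,i}}$, $r:=r(b)$, $r':=r(b')$ and $n:=\lfloor(1-2\eps)M\rfloor$. Let $y^0$ be $b$-isolated. We call $y^n$ an \emph{offspring} of $y^0$ if it is $b'$-isolated and there is a chain $y^0\prec y^1\prec\dots\prec y^n$, with $y^1,\dots,y^n\in\eta$, that has the following properties for $l\in[n]$:
\begin{enumerate}[(i)]
\item $b_ie^{\eps M/p_{k,i}}\le y^l_i\le b'_ie^{-\eps M/p_{k,i}}$ for $i\in[k]$;
\item $z^l:=(y^l-y^{l-1})^J$ satisfies $\sqrt d\,r'<\|z^l\|\le r/(10n)$;
\item $y^{l-1}$ is the only point in
\[
A_l:=\big\{w\prec y^l:\ w^I\in\R_+^k,\ \|(w-y^l)^J\|^2<\|z^l\|^2+r'^2\big\}.
\]
\end{enumerate}
If $\|b'\|\le r'$, then $A_l$ contains $R(y^{l-1},y^l)\cap\R_+^d$. In that case every offspring is a descendant of $y^0$ in the $\R_+^d$-forest.

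\begin{lemma}\label{lem:block}
Given $\mathcal F_b$, the numbers of offspring of the $b$-isolated points are independent and identically distributed, and they are $\mathcal F_{b'}$-measurable. Their law depends only on $d,k,\eps,M$ and has all moments. For large $M$, its mean is at least $e^{(1-3\eps)kM}$.
\end{lemma}

\begin{proof}
All sets in the definition lie in the column of $y^0$ and in $[0,b']\times\R^m$. The part of the column revealed by $\mathcal F_b$ contains only $y^0$. This gives independence and measurability. Dividing the $i$-th coordinate by $b_i$ for $i\le k$, and the others by $r$, preserves volume and reduces to the case $b=\one$. The number of offspring is bounded by the number of points in a bounded set.

By (iii), an offspring determines its chain. By (ii), the points $y^0,\dots,y^{l-2}$ lie outside $A_l$, and $y^0,\dots,y^{n-1}$ lie outside the isolation box of $y^n$. By the Mecke formula, the mean is at least $e^{-2^m}$ times the integral of $\prod_le^{-\Vol(A_l)}$ over chains satisfying (i) and (ii). Here
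\[
\Vol(A_l)=\omega_m\,|(y^l)^I|\,\big(\|z^l\|^2+r'^2\big)^{m/2}.
\]
By (i), the length $|(y^l)^I|^{-1/m}$ lies between $r'e^{c\eps M}$ and $re^{-c\eps M}$. The integral over $z^l$ is therefore $(1-o(1))/|(y^l)^I|$, uniformly as $M\to\infty$. In logarithmic coordinates, what remains is the volume of a product of $k$ simplices. By \eqref{eq:mu}, the mean is at least
\[
e^{-2^m}(1-o(1))^n\prod_{i=1}^k\frac{\big((1-2\eps)M/p_{k,i}\big)^n}{n!}=e^{(1-2\eps-o(1))kM}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:layer}
For each small $\eps>0$ there is a deterministic level $b\le L^{-\eps}$ of order one with the following property. Whp, there is an $\mathcal F_b$-measurable set $A$ of at least $L^{-C\eps}\Phi(\bar x)$ descendants of $\bar x$, all $b$-isolated and within distance $o(L)$ of $\bar x$.
\end{lemma}

\begin{proof}
We define a deterministic trajectory of levels. Start with $k=d-1$ and $b=(\bar x_1,\dots,\bar x_{d-1})$. During stage $k$, let $\log b_i$ grow at speed $1/p_{k,i}$ until $b_k=r(b)$. Then delete the last coordinate and begin stage $k-1$. Let $\tau_k$ be the duration of stage $k$.

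The radius decreases during a stage and is unchanged by a deletion. By Lemma~\ref{lem:order}, the ratios $b_{i+1}/b_i$ increase. Since the $u_i$ are distinct, $r(b)/b_k$ is at least a fixed power of $L$ at the start of each stage. Hence $c(u)\log L\le\tau_k\le C\log L$.

The quantity $\prod_{i\le k}b_i^{-p_{k,i}}$ starts at $\Phi(\bar x)$, and its logarithm decreases at speed $k$ during stage $k$. A deletion multiplies it by $(|b|\,b_k^{m})^{\mu_k}=1$. Stage one ends with $b_1=1$. Therefore
\begin{equation}\label{eq:time}
\sum_{k=1}^{d-1}k\tau_k=\log\Phi(\bar x).
\end{equation}

In stage $k$ we use the levels reached at times $\eps\log L+jM$, for $0\le j\le n_k$, where $n_k:=\lfloor(\tau_k-2\eps\log L)/M\rfloor$. For small $\eps$ we have $n_k\to\infty$. For large $L$ all these levels satisfy $\|b\|\le r(b)$, and their $\sigma$-algebras increase along the trajectory. By Lemma~\ref{lem:block}, an isolated point founds a supercritical Galton--Watson process of descendants. By the Kesten--Stigum theorem, with positive probability this process grows at the exponential rate of its mean.

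Consider the first stage, with the levels and the definition of offspring continued to all $j\ge0$. Let $N_j$ count the points of the $j$-th level in the families founded by $\bar x$ at those levels where $\bar x$ is isolated. By scaling, the law of $(N_j)$ does not depend on $s$. The events that $\bar x$ is isolated are the successive images of one event of positive probability under a volume-preserving diagonal map. This map acts ergodically on $\eta$, so infinitely many of the events occur almost surely. Whenever one occurs, the event
\[
\liminf_{j\to\infty}j^{-1}\log N_j\ge(1-3\eps)(d-1)M
\]
has conditional probability bounded away from zero. By L\'evy's zero--one law, it has probability one. Whp, the first stage thus ends with at least $e^{(1-4\eps)(d-1)Mn_{d-1}}$ isolated descendants.

Let $b$ be the last level of one stage and $\tilde b$ the first level of the next, so that $r(\tilde b)\le r(b)/2$. If $y$ is $b$-isolated, its new isolation box lies in its old column. The part of that box revealed by $\mathcal F_b$ contains only $y$. Hence the $b$-isolated points are $\tilde b$-isolated independently, each with probability at least $e^{-2^d}$.

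In a later stage $k$, each founder independently has at least $e^{(1-4\eps)kMn_k}$ descendants at the last level, with probability bounded away from zero. The number of founders tends to infinity, so whp a fixed positive proportion succeed. By \eqref{eq:time}, the final set $A$ satisfies whp
\[
\log\#A\ge(1-4\eps)\sum_{k=1}^{d-1}kMn_k-O(1)\ge\log\Phi(\bar x)-C\eps\log L .
\]
The final level is at most $L^{-\eps}$, since $p_{1,1}=1$. The radii decrease geometrically from at most $L^{1-c\eps}$, so all displacements are $o(L)$.
\end{proof}

For the second step, condition on $\mathcal F_b$, with $b$ and $A$ as in Lemma~\ref{lem:layer}. Use the forest of $\eta\cup\{\bar x\}$ in the half-space $\{w_1\ge0\}$. Put $\lambda:=\log L$, and now call an edge short if its length is at most this $\lambda$. For an integer $1\le H\le L$, let $F$ be the number of $y\in\eta$ with $y_1>b$ whose route reaches $A$ within $H$ steps, all of them short.

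\begin{lemma}\label{lem:bulk}
For large $L$, conditionally on $\mathcal F_b$,
\[
\E F\ge\tfrac12H\,\#A\qquad\text{and}\qquad\Var F\le CH^2\lambda^{3d}\,\E F .
\]
\end{lemma}

\begin{proof}
Start a random walk $y^0,y^1,\dots$ with increments $Z$ at $y^0\in A$. By the law of large numbers, only finitely many of the regions $R(y^{l-1},y^l)$ meet $\{w_1\le y^0_1+1\}$. Recall that $b\to0$ and $r(b)\to\infty$. With probability tending to one, uniformly in $y^0$, the following therefore hold: $y^1_1>b$, the first $H$ steps are short, and the regions meet the slab $\{0\le w_1\le b\}$ only inside the isolation box of $y^0$. No point of the slab obstructs such a chain. By the Mecke formula, each $y^0\in A$ and each generation up to $H$ contributes at least $1/2$ to $\E F$.

Now add a point $w$ with $w_1>b$. A point becomes counted only if its new route passes through $w$ before reaching $A$. By the Mecke formula, the expected number of such points, integrated over $w$, is at most $H\,\E F$. A point ceases to be counted only if $w$ falls in one of at most $H$ empty regions along its route, each of volume at most $\lambda^d$. Thus
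\begin{equation}\label{eq:L1}
\int\E|\nabla_wF|\diff w\le2H\lambda^d\,\E F .
\end{equation}

Let $N_w$ count the points whose route in the forest of $\eta\cap\{y:y_1>w_1\}$ comes within distance $\lambda$ of $w$ in at most $H$ short steps. Every point other than $w$ whose status changes is counted by $N_w$. Hence $|\nabla_wF|\le1+N_w$, and $N_w$ is independent of $\eta\cap\{y:y_1<w_1\}$.

From a given point, the expected number of decreasing chains of $n$ short steps along which the first coordinate drops by at most $\lambda$ is at most $\lambda^{dn}/n!$. A route stopped before its first long edge therefore has, on average, at most $C\lambda^d$ vertices in $\{w_1<y_1\le w_1+\lambda\}$. Points counted by $N_w$ have $y_1\le w_1+(H+1)\lambda$. The Mecke formula and translation invariance in the last $d-1$ coordinates give
\[
\E N_w\le(H+1)\lambda\cdot(2\lambda)^{d-1}\cdot C\lambda^d\le CH\lambda^{2d}.
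\]
The conditional expectation in Theorem~\ref{thm:CO} is thus bounded in absolute value by $CH\lambda^{2d}$. Together with \eqref{eq:L1}, this gives the variance bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Take $H:=\lfloor L^{-\eps}(\#A\wedge L)\rfloor$. Since $a(u)>0$, for small $\eps$ we have $H\ge1$ whp. By Lemma~\ref{lem:bulk},
\[
\frac{\Var F}{(\E F)^2}\le\frac{CH\lambda^{3d}}{\#A}\longrightarrow0,
\]
so $F\ge H\,\#A/4$ whp. The points counted by $F$ lie in $\R_+^d$, and are descendants of $\bar x$ in the $\R_+^d$-forest. They are within distance $o(L)$ of $\bar x$, and hence lie in $[0,L]^d$. As $\eps$ is arbitrary, Lemma~\ref{lem:layer} gives the lower bound in \eqref{eq:goal}. The upper bound was proved above. By Lemma~\ref{lem:renew}(a), conditioning on $x$ being minimal does not change the law of $\sD_s(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
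The intensity measure of $\sP_s^{min}$ is $se^{-s|x|}\diff x$. Put $u_i(x):=-\log x_i/\log s$ and $t:=s|x|$. In the coordinates $(t,u_1,\dots,u_{d-1})$, the measure becomes
\[
\log^{d-1}s\;e^{-t}\diff t\diff u_1\cdots\diff u_{d-1}
\quad\text{on}\quad
\Big\{u_i\ge0,\ \sum_{i<d}u_i\le1-\frac{\log t}{\log s}\Big\}.
\]
Extend $\beta$ to all vectors by symmetry. By Theorem~\ref{thm:size} and dominated convergence, for each $\eps>0$ the expected number of minimal points with $|\log\sD_s(x)/\log s-\beta(u(x))|>\eps$ is $o(\log^{d-1}s)$.

The number of minimal points in any Borel set has variance at most $\E\#\sP_s^{min}+J_s$, where
\[
J_s:=s^2\iint_{x,y\text{ incomparable}}e^{-s(|x|+|y|)}\big(e^{s|x\wedge y|}-1\big)\diff x\diff y .
\]
For the whole cube, the variance falls short of this bound by at most $2s\int s|x|e^{-s|x|}\diff x=O(\log^{d-1}s)$. Since $\Var\#\sP_s^{min}=O(\log^{d-1}s)$, see \cite{BDHT05,BM22}, we get $J_s=O(\log^{d-1}s)$. By Chebyshev's inequality, the empirical distribution of $u(x)$ converges in probability to the uniform law on the simplex.

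The decreasing rearrangement of a uniform point of the simplex has the law of $\sum_jW_j(e_1+\dots+e_j)/j$. Evaluating the linear function $a$ at this point gives $Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

In this section $d\ge2$ and $m=d-1$. We begin with the lemma that defines the limit.

\begin{lemma}\label{lem:cut}
Fix $y$ in the relative interior of $\FF_j$. Almost surely, there are points of $\Pi_j$ arbitrarily close to $y$, each of which is an ancestor of all points of $\Pi_j$ in some neighbourhood of $y$.
\end{lemma}

\begin{proof}
Extend $\Pi_j$ to a Poisson process on $\R^m\times\R_+$, and translate $y$ to $0$. A route between two points near $y$ stays near $y$, so it suffices to prove the claim for the extended forest. Put $B:=[-1,1]^m$. Let $E$ be the event that some point in $[-2,-1]^m$ is an ancestor of all points in $\frac12B$. The map $(w,t)\mapsto(2w,2^{-m}t)$ preserves the forest and acts ergodically on the Poisson process. It is therefore enough to show that $\P(E)>0$.

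As in Lemma~\ref{lem:renew}, a route is a Markov chain. A step from time $t$ multiplies the time by a uniform random variable, and is longer than $\rho$ with probability $e^{-\omega_mt\rho^m}$. Fix a large $t_0$, and let $T$ range over $t_0,2t_0,4t_0,\dots$. Call a point with time in $(T,2T]$ \emph{bad} if its route travels more than $T^{-1/(2m)}$ before reaching a time at most $T$. With $n:=\lfloor T^{1/(4m)}\rfloor$, this has probability at most $2^{-n}+ne^{-\omega_mT^{1/4}}$. The expected number of bad points in $B$ thus tends to zero as $t_0\to\infty$, and so does $\sum_TT^{-1/(2m)}$.

For large $t_0$, the following event $G$ hence has positive probability. Some point $v\in[-2,-1]^m$ arrives by time $t_0$, and every route starting in $\frac12B$ stays in $B$ up to and including its first vertex of time at most $t_0$.

The event $G$ depends on the points that arrive by time $t_0$ only through their positions. Given these positions and all later points, their times are independent and uniform. With positive conditional probability, those in $[-5m,5m]^m$ arrive in the following order: first $v$, then the points of $B$, then the rest. Each point of $B$ that arrives by time $t_0$ then has its parent in $B\cup\{v\}$, and so descends from $v$. Together with $G$, this implies $E$.
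\end{proof}

The next lemma controls one step near a face. It is stated at unit intensity.

\begin{lemma}\label{lem:step}
Let $y\in(0,\infty)^d$ and $r:=(y_1\wedge1)^{-1/m}$, and suppose that $y_i\ge r$ for $i\ge2$. Let $y'$ be the parent of $y$ in the $\R_+^d$-forest, or $0$ if there is none. Then
\[
\E\|y-y'\|\le Cr\qquad\text{and}\qquad\P\big(y_1-y'_1\ge c\,(y_1\wedge1)\big)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
We have $\prod_i(y_i\wedge r)=1$. If $\|y-y'\|>t\sqrt d\,r$ with $t\ge1$, then some coordinate of $y$ exceeds $tr$. The box with upper corner $y$ and sides $y_i\wedge tr$ is then empty and has volume at least $t$. This has probability at most $e^{-t}$, which gives the first claim. The points $w\in[0,y]$ with $\|y-w\|\le2\sqrt d\,r$ and $y_1-w_1<c(y_1\wedge1)$ fill a volume at most $c(2\sqrt d)^m$. Taking $t=2$ and $c$ small gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
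Let $S_j:=\{x\in\XX:x_j\le s^{-2/3}\}$. On $S_j\setminus\bigcup_{i<j}S_i$, let $\sP_s$ agree with $\iota_s(\Pi_j)$. Outside the slabs, use an independent Poisson process. With probability $1-O(s^{-1/3})$, no point of any $\iota_s(\Pi_j)$ lies in two slabs. Then $\sP_s$ agrees with $\iota_s(\Pi_j)$ on all of $S_j$, for every $j$.

For fixed $t_0$, only finitely many points of $\Pi_j$ arrive by time $t_0$, and their mutual distances are almost surely distinct. The parent of a point has a smaller $j$-th coordinate than the point itself. Hence, whp, $\iota_s$ maps the forest on these points onto the MDST in $\{x_j\le t_0/s\}$, and maps roots to minimal points.

Fix $z\in(0,1)^d$ with a unique smallest coordinate, say $z_1$, and put $\kappa:=\frac12\min_{i\ge2}(z_i-z_1)$. Dilate by $L$. The route of $Lz$ agrees with its route in the $\R^d$-forest for as long as the latter stays in $\R_+^d$. That route is a random walk, whose drift is a negative multiple of $\one$ by symmetry. Whp, its first $O(L)$ steps are all shorter than $\log L$. By the law of large numbers, whp the route stays within $o(L)$ of the segment from $Lz$ to $L\pi(z)$, up to its first vertex $y^0$ with $y^0_1\le2\log L$. Moreover, $y^0=L\pi(z)+o(L)$.

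Continue from $y^0$ to the first vertex $y^*$ that has $y^*_1\le t_0L^{-m}$, or $y^*_i<\kappa L$ for some $i\ge2$. For large $t_0$, Lemma~\ref{lem:step} applies to every step on the way. The expected number of steps that start with first coordinate above $1$ is $O(\log L)$. For each dyadic interval below $1$, it is $O(1)$. Summing the expected lengths of these steps gives
\[
\E\big(\|y^*-y^0\|\;\big|\;y^0\big)\le C\log L+CL\,t_0^{-1/m}.
\]
Let $s\to\infty$ and then $t_0\to\infty$. It follows that $y^*/L\to\pi(z)$ in probability. In particular, with probability tending to one, $y^*/L$ is the image under $\iota_s$ of a point of $\Pi_1$ with time at most $t_0$. From there on, the route follows the limiting forest.

Given $\eps>0$, Lemma~\ref{lem:cut} provides $v\in\Pi_1$ within $\eps$ of $\pi(z)$ that is an ancestor of all points near $\pi(z)$. Neither $v$ nor this neighbourhood depends on $s$ or $t_0$. Hence the route of $z$ passes through $\iota_s(v)$ whp, and its outlet is $\iota_s(\mathsf o(z))$ whp. By monotonicity, the part of the route between $y^0/L$ and $\iota_s(v)$ lies within $\eps+o(1)$ of $\pi(z)$. The part of $\Gamma(z)$ between $\pi(z)$ and $v$ lies within $\eps$ of $\pi(z)$. This proves (a).

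The slabs contain $o(s)$ points on average. By the Mecke formula outside the slabs and dominated convergence, the expected number of $x\in\sP_s$ whose outlet differs from $\iota_s(\mathsf o(x))$ is $o(s)$. This proves (b).

Given $\Pi_1,\dots,\Pi_d$, the law of large numbers gives $\#(\sP_s\cap B(\mathsf o))/s\to\Vol B(\mathsf o)$ for each root $\mathsf o$. By (b), also $\sD_s(\iota_s(\mathsf o))/s\to\Vol B(\mathsf o)$. By Lemma~\ref{lem:cut} and Fubini's theorem, these volumes sum to one. Since $\sum_{x\in\sP_s^{min}}\sD_s(x)/s=\#\sP_s/s\to1$, Scheff\'e's lemma gives convergence in $\ell^1$. Decreasing rearrangement does not increase $\ell^1$ distances, and (c) follows.
\end{proof}

\end{document}
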